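\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fk}{\mathfrak{k}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\PGSO}{\mathrm{PGSO}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Speh}{\mathrm{Speh}}
\newcommand{\Eis}{\mathrm{Eis}}
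\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\ud}{\,\mathrm{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Central values and periods for $\GSp_6\times\GSp_4$]{Central $L$-values and Periods for the Strongly Tempered Model of $\GSp_6\times\GSp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove the global non-vanishing criterion conjectured by Wan and Zhang for the model $(\GSp_6\times\GSp_4,(\GSp_4\times\GSp_2)^0)$, for generic tempered cuspidal representations with trivial central characters outside two endoscopic families. The central value of the degree 32 $L$-function attached to $\Spin_7\otimes\Spin_5$ is nonzero if and only if the period is nonzero on a nearly equivalent cuspidal representation of a pure inner form. We construct that representation by a lifting whose kernel is a Fourier coefficient of a residual representation of $\GSO_{32}$.
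\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and main results}

Throughout, $k$ is a number field with adele ring $\BA$, and $[G]=G(k)\backslash G(\BA)$. If $(G,H)$ is a strongly tempered spherical pair without roots of Type $N$, the $H$-period of a cusp form on $G$ is expected to be essentially a square root of a central $L$-value \cite{SV}. Wan and Zhang \cite{WZ} list the split reductive pairs of this kind. Apart from the Gan--Gross--Prasad families there are only two: $(\GL_4\times\GL_2,\GL_2\times\GL_2)$, and
$$G=\GSp_6\times\GSp_4,\qquad H=(\GSp_4\times\GSp_2)^0,$$
where the superscript $0$ means that the similitude factors agree.

For the second pair they computed the unramified local relative character and found the representation $\rho_X=\Spin_7\otimes\Spin_5$ of the dual group. They conjectured that $L(\frac12,\cdot,\rho_X)$ is nonzero exactly when the period is nonzero on some pure inner form \cite[Conjecture 1.9]{WZ}. This conjecture is the subject of the present paper.

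\subsection{The model}
Let $D$ be a quaternion algebra over $k$, possibly split. Let $W_2$ and $W_1$ be Hermitian spaces over $D$ of rank $2$ and $1$, and put $W_3=W_2\oplus W_1$. The pure inner forms of the model are the pairs
$$G'=\GU(W_3)\times\GU(W_2),\qquad H'=(\GU(W_2)\times\GU(W_1))^0.$$
All signatures are allowed at the real places where $D$ ramifies. For cusp forms $\varphi$ on $\PGU(W_3)$ and $\varphi'$ on $\PGU(W_2)$, the period is
$$\CP(\varphi,\varphi')=\int_{\BA^\times H'(k)\backslash H'(\BA)}\varphi(h_2,h_1)\varphi'(h_2)\ud h.$$

\subsection{The global conjecture}
Let $\pi$ and $\sigma$ be cuspidal representations of $\PGSp_6(\BA)$ and $\PGSp_4(\BA)$. We make the following assumptions.
\begin{itemize}
\item[(H1)] $\pi$ is globally generic, and $L^S(s,\pi,\std)$ has no pole at $s=1$.
\item[(H2)] The transfer $\tau$ of $\sigma$ to $\GL_4$ is cuspidal.
\end{itemize}
Let $\Sigma$ be the Spin transfer of $\pi$ to $\GL_8$ (see \cite{CG} and Section \ref{sec:reduction}). Then $L(s,\pi\otimes\sigma,\rho_X)$ is the complete Rankin--Selberg $L$-function $L(s,\Sigma\times\tau)$.
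\begin{itemize}
\item[(H3)] No local factor $L(s,\Sigma_v\times\tau_v)$ has a pole at $s=\frac12$.
\end{itemize}
Assumption (H3) is automatic for tempered parameters, which are the ones considered in \cite{WZ}.

\begin{thm}\label{main}
Under (H1)--(H3), the following are equivalent.
\begin{enumerate}
\item $L(\frac12,\pi\otimes\sigma,\rho_X)\neq0$.
\item For some pure inner form $(G',H')$, the period $\CP$ is nonzero on a cuspidal representation $\pi'\otimes\sigma'$ of $G'(\BA)$ that is nearly equivalent to $\pi\otimes\sigma$.
\end{enumerate}
In that case $D$ ramifies exactly at the places with $\epsilon(\frac12,\Sigma_v\times\tau_v)=-1$, and $\sigma'$ is unique up to isomorphism.
\end{thm}

\begin{rmk}
There is no condition on $k$, on the ramification, or on the archimedean components beyond (H3). The theorem still falls short of the conjectures of \cite{WZ} for this model in three ways. We do not prove the Ichino--Ikeda type formula. We exclude nontrivial central characters, theta lifts $\pi$ from split $\GSO_6$, and Yoshida lifts $\sigma$. Finally, we use near equivalence classes in place of global $L$-packets, and we do not claim that $\pi'$ is unique.
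\end{rmk}

The substance of the theorem is the implication (1)$\Rightarrow$(2). The other one reduces quickly to a theorem of Jiang and Zhang \cite{JZ}.

For two other split models of \cite{WZ}, the implication from periods to $L$-values is due to Pollack, Wan and Zydor (see \cite{PWZ} and the references there). In the converse direction, Cauchi and Gutierrez Terradillos \cite{CGT} treated $\GL_4\times\GL_2$ for everywhere unramified representations. For Bessel periods on orthogonal groups, the converse appears in the literature in special cases, such as \cite{HK} and \cite{FM}, and under a conjecture on Fourier coefficients \cite{JZ}. Mao and Wan \cite{MaW} have recently proposed a relative trace formula for it.

\subsection{The Bessel period for similitude groups}
By triality and the theta correspondence, $\CP$ is related to the Bessel period $\CB$ of $\SO_8\times\SO_5$. A statement about isometry groups is not enough for our purpose. A cuspidal representation of $\SO_8$ determines the Satake parameters of an extension to $\PGSO_8$ only up to a sign at each place, and we need to know all these signs in order to descend to an inner form of $\GSp_6$. We therefore prove the following.

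\begin{thm}\label{bessel}
Let $\Pi$ be a globally generic cuspidal representation of the split group $\PGSO_8(\BA)$, and let $\Sigma$ be the transfer to $\GL_8$ of its restriction to $\SO_8$. Let $\tau$ be a cuspidal representation of $\GL_4(\BA)$ of symplectic type. Assume (H3) and $L(\frac12,\Sigma\times\tau)\ne0$. Then there exist
\begin{itemize}
\item quadratic spaces $V_5\subset V_8$ as in Section \ref{sec:notation},
\item a cuspidal representation $\sigma'$ of $\SO(V_5)(\BA)$ with transfer $\tau$,
\item a cuspidal representation $\Pi'$ of $\PGSO(V_8)(\BA)$ whose Satake parameters in $\Spin_8(\BC)$ agree with those of $\Pi$ at almost all places,
\end{itemize}
such that $\CB$ is nonzero on $\Pi'\otimes\sigma'$.
\end{thm}

The proof is a higher rank analogue of the see-saw argument of Harris and Kudla \cite{HK} for the triple product. The Weil representation is replaced by a residual representation with Arthur parameter $\tau\boxtimes S_8$.

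Kernels of this type go back to Ikeda \cite{Ik} and Ginzburg \cite{Gi}. The Fourier coefficient we use is that of the generalized doubling method \cite{CFGK}, \cite{GS}. We study it with the root exchange of \cite{GRS2}, the deformation of gradings of \cite{GGS}, and a filtration modelled on Kudla's \cite{Ku}. The role of the Siegel--Weil formula is played by Lemma \ref{labels}, which combines the local Gross--Prasad conjecture with a globalization argument of Prasad \cite{P}. Our use of triality follows Chenevier and Gan \cite{CG}.

\subsection{Organization of the paper}
Section \ref{sec:strategy} contains the notation, the results we quote, and the plan of the proof. In Section \ref{sec:model} we deduce Theorem \ref{main} from Theorem \ref{bessel}. The residual representation is constructed in Section \ref{sec:residual}. We compute the constant term of the kernel in Section \ref{sec:constant} and the unramified correspondence in Section \ref{sec:unramified}. Theorem \ref{bessel} is proved in Section \ref{sec:proof}.

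\section{The strategy}\label{sec:strategy}

\subsection{Notation}\label{sec:notation}
Automorphic forms are smooth but not necessarily $K$-finite. Parabolic induction is normalized, and $\nu$ denotes a similitude character. We fix a nontrivial character $\psi$ of $k\backslash\BA$.

For a quadratic space $\bV$ we identify $\Fg=\mathfrak{so}(\bV)$ with $\wedge^2\bV$, where $u\wedge w$ acts by $z\mapsto(w,z)u-(u,z)w$. For $x\in\Fg$ put $\psi_x(\exp y)=\psi(\frac12\mathrm{tr}(xy))$. Note that $\frac12\mathrm{tr}(x\cdot u\wedge w)=(xu,w)$. Suppose that $\psi_x$ is a character of a unipotent subgroup $R$. We write $\phi_{R,x}$ for the corresponding Fourier coefficient of an automorphic form $\phi$, and $\rho_{R,x}$ for the unnormalized twisted Jacquet module of a $p$-adic representation $\rho$.

Let $A$ be the quadratic space with basis $a_1,a_0,a_{-1}$ whose nonzero products are $(a_0,a_0)=1$ and $(a_1,a_{-1})=-1$. Define $\sff,\se\in\mathfrak{so}(A)$ by
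$$\sff:a_1\mapsto a_0\mapsto a_{-1}\mapsto0,\qquad \se:a_{-1}\mapsto a_0\mapsto a_1\mapsto0.$$
Given quadratic spaces $V$ and $V'$ of dimensions $c$ and $c'$, put
$$\bV=(V\otimes A)\oplus V',\qquad n=\dim\bV=3c+c'.$$
We give $Va_i$ degree $i$ and $V'$ degree $0$, and let $\se,\sff$ act through $A$. Let $U=U(V,V')=\exp(\Fg_1\oplus\Fg_2)$. Pairs $(g,g')$ of similitudes of $V$ and $V'$ with $\nu(g)=\nu(g')$ act on $\bV$, normalize $U$ and fix $\sff$. We define
$$\CK_{V,V'}(\phi)(g,g')=\phi_{U,\sff}((g\otimes1)\oplus g'),\qquad \CK_{V,V'}(\rho)=\rho_{U,\sff}.$$

For a quadratic space $V_5$ of dimension $5$, let $\ell$ be the line for which $V_8=(\ell\otimes A)\oplus V_5$ has trivial discriminant. The Bessel period is
$$\CB(\varphi,\varphi')=\int_{[\SO(V_5)]}\CK_{\ell,V_5}(\varphi)(1,h)\varphi'(h)\ud h.$$

An \emph{orientation} of an even-dimensional space of trivial discriminant is one of the two components of its variety of maximal isotropic subspaces. Consider a split oriented space of dimension $2r$ over a $p$-adic field, and a Borel subgroup whose flag ends in the chosen component. For $s\in\BC^r$ put
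$$\chi_s(t)=\prod_i\|t_i\|^{s_i},\qquad\|t_i\|=|t_i|\,|\nu(t)|^{-1/2}.$$
These are all the unramified characters of the torus of $\PGSO_{2r}$, and the Weyl group acts on $s$ by permutations and even sign changes. Let $I(s)$ be the principal series induced from $\chi_s$. We say that its irreducible subquotients \emph{have exponent $s$}. Similarly, we put $\|\det g\|=|\det g|\,|\nu|^{-a/2}$ on a factor $\GL_a$ of a Levi subgroup.

At an unramified place we write the Satake parameter of $\tau$ as $\{q^{\pm z_1},q^{\pm z_2}\}$. By the Jacquet--Shalika bound, $|\mathrm{Re}\,z_i|<\frac12$.

\subsection{Some known results}
We identify local representations of $\GL_N$ with their parameters.

\medskip\noindent\textbf{(K1)} \cite{A}, \cite{CZ}. Suppose that $\dim V$ is even or $\SO(V)$ is split. Every discrete automorphic representation of $\SO(V)$ has an elliptic Arthur parameter $\boxplus_i\rho_i\boxtimes S_{b_i}$. The summands are distinct, the $\rho_i$ are self-dual cuspidal, and the weak transfer to $\GL_N$ is the associated isobaric sum. If the parameter is generic (all $b_i=1$), the local components lie in the corresponding generic $L$-packets. Globally generic cuspidal representations have generic parameters \cite{GRS2}.

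A discrete $p$-adic parameter that is trivial on $\mathrm{SL}_2$ has a supercuspidal packet. A discrete automorphic representation with a component in such a packet has generic parameter \cite{Mo1}, \cite{Mo2}.

\medskip\noindent\textbf{(K2)} \cite{A}, \cite{Is}. Let $M$ be a generic symplectic local parameter, and let $M_i$ be its distinct irreducible symplectic summands, with multiplicities $m_i$. The members of its Vogan packet on odd orthogonal groups are determined by their \emph{labels} $\eta:\{M_i\}\to\{\pm1\}$. The sign $\prod_i\eta(M_i)^{m_i}$ is the invariant of the even Clifford algebra.

Given labels $\eta_v$ for the $\tau_v$ whose signs have product $1$, there exist $V_5$ and a cuspidal representation of $\SO(V_5)(\BA)$ with transfer $\tau$ and these labels. Conversely, the components of a cuspidal representation with transfer $\tau$ lie in the packets of the $\tau_v$.

\medskip\noindent\textbf{(K3)} The local Gross--Prasad conjecture \cite{GGP} holds for generic packets (\cite{W} and \cite{MW3} over $p$-adic fields, \cite{CL} and \cite{Ch} over archimedean fields). We use it for $\dim M\in\{4,8\}$ and an orthogonal parameter $N$ of dimension $8$ and trivial determinant. It says that a distinguished pair exists on some relevant pure inner form, and that the odd orthogonal member of any distinguished pair has label
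$$\eta_N(M_i)=\epsilon(\tfrac12,M_i\otimes N).$$
The parameters $M$ and $M\oplus M$ have the same labels, and $\eta_N$ is the same for both.

\medskip\noindent\textbf{(K4)} Let $I(\tau)=\otimes_vI(\tau_v)$ be the representation of split $\SO_9(\BA)$ induced from $\tau$ on the Siegel Levi subgroup. Then $I(\tau_v)$ is a multiplicity free direct sum of members of the generic packet of $\tau_v\oplus\tau_v$. For tempered $\tau_v$ this is in \cite{A}. The general case follows because $I(\tau_v)$ is unitary and the standard modules of a generic packet are irreducible \cite{MW3}, \cite{Ch}.

\medskip\noindent\textbf{(K5)} \cite{GPR}, \cite[Chapter 3]{GRS2}, \cite[Proposition 5.5]{JZ}. Let $\Pi_0$ be a cuspidal representation of split $\SO_8\subset\SO_9$, generic for a suitable character, with transfer $\Sigma$. The Eisenstein series attached to $I(\tau)$ satisfies
$$\int_{[\SO_8]}\Eis(f,s)(h)\varphi(h)\ud h=\frac{L^S(s+\frac12,\Sigma\times\tau)}{L^S(2s+1,\tau,\mathrm{Sym}^2)}\,Z_S(s,f,\varphi),\qquad\varphi\in\Pi_0.$$
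The data can be chosen so that the meromorphic function $Z_S$ does not vanish at $s=0$. The denominator is finite at $s=0$ since $\tau$ is symplectic.

\subsection{Two lemmas}
The first lemma is the root exchange of \cite[Section 7.1]{GRS2}, in equivariant form.

\begin{lem}\label{exchange}
Let $C_+,C_-$ be normal subgroups of a unipotent subgroup $C_+C_-$ of $\SO(\bV)$. Put $C=C_+\cap C_-$ and assume that $C_+C_-/C$ is abelian. Assume that $\psi_x$ is a character of both $C_\pm$, and that $\psi_x([\cdot,\cdot])$ is a perfect pairing between $C_+/C$ and $C_-/C$. Let $J$ be a group of similitudes preserving both pairs $(C_\pm,\psi_x)$, and put $\delta(j)=|\det(j|_{C_-/C})|$.
\begin{enumerate}
\item Over a $p$-adic field, $\rho_{C_-,x}\cong\rho_{C_+,x}\otimes\delta$ as $J$-modules.
\item As $\phi$ runs over an automorphic representation, the functions $\phi_{C_-,x}$ and $\delta\cdot\phi_{C_+,x}$ form the same space of functions on $J(\BA)$.
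\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the Stone--von Neumann theorem. In the Schr\"odinger model on $C_-/C$, the two coinvariant maps are integration and evaluation at $0$.

For (2), Fourier expansion gives
$$\phi_{C_-,x}(j)=\delta(j)\int_{C(\BA)\backslash C_-(\BA)}\phi_{C_+,x}(jy)\psi_x(y)^{-1}\ud y.$$
By Dixmier--Malliavin we may replace $\phi$ by its convolution with some $\xi\in C_c^\infty(C_+(\BA))$. This multiplies the integrand by $\int\xi(u)\psi_x(yuy^{-1})\ud u$, a Schwartz function of $y$ that does not depend on $j$. The integral is then $\phi'_{C_+,x}(j)$ for another vector $\phi'$. The reverse inclusion is symmetric.
\end{proof}

Let $\Xi$ be an isobaric representation of $\GL_N(\BA)$. A smooth function of uniform moderate growth on $[\SO(V)]$ is \emph{of type $\Xi$} if, for almost all $v$, it is a generalized eigenfunction with eigenvalue $\Xi_v$ for the Hecke operators that come from $\GL_N$.

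\begin{lem}\label{support}
Let $V$ be as in (K1), and let $\Psi$ be of type $\Xi$.
\begin{enumerate}
\item If $\Xi$ is a sum of distinct self-dual cuspidal representations, then $\Psi$ is cuspidal.
\item If $\dim V=8$, $\Xi=\tau|\cdot|^{1/2}\boxplus\tau|\cdot|^{-1/2}$ and $V$ is not split, then $\Psi$ is cuspidal.
\item If $\dim V=9$ and $\Xi=\tau\boxplus\tau$, then $\Psi$ is determined by its Siegel constant term. This constant term is cuspidal and $\tau$-isotypic on $\GL_4(\BA)^1$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\Psi$ has a nonzero cuspidal component along the representation $\rho_1\otimes\dots\otimes\rho_r\otimes\kappa$ of a Levi subgroup. View this component as a function on the split center $\mathbb{R}^r$. The Hecke operators at $v$ act through the algebra of translations by $(\log q_v)\BZ^r$, which is finite over them. Using two residue characteristics, we see that the translates under a dense subgroup span a finite-dimensional space. So the function is an exponential polynomial.

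Twist the $\rho_i$ by one of its exponents. The Jacquet--Shalika classification theorem gives
$$\Xi=\boxplus_i(\rho_i\boxplus\rho_i^\vee)\boxplus\Xi_\kappa,$$
where $\Xi_\kappa$ comes from an elliptic parameter. In cases (1) and (2) this forces $r=0$. In case (3) it forces $r=1$ and $\rho_1=\tau$, because $\tau\boxplus\tau$ is not elliptic. A function with no nonzero cuspidal component is zero \cite[I.3.4]{MW2}, and the lemma follows.
\end{proof}

\subsection{The summary}
Let $V^\circ$ be the split space of dimension $8$ and put $V_9=V^\circ\oplus\ell$. The proof of Theorem \ref{bessel} rests on two decompositions of one space of dimension $32$:
\begin{equation}\label{twoways}
\bV_{32}=(V^\circ\otimes A)\oplus V_8=(V_9\otimes A)\oplus V_5.
\end{equation}
The steps are as follows.
\begin{enumerate}
\item Choose $\sigma'$ by means of local root numbers, and attach to it a residual representation $\CE$ of $\PGSO(\bV_{32})$.
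\item Show that $\CK_{V^\circ,V_8}(\CE)$ lifts cusp forms from $\PGSO(V^\circ)$ to $\PGSO(V_8)$ and preserves Satake parameters.
\item Show that $\CK_{V_9,V_5}(\CE)$ lifts $\sigma'$ to a nonzero subrepresentation of $I(\tau)$, and identify it.
\item Conclude by root exchange that the Bessel period of the lift of $\Pi$ is the integral (K5) at $s=0$.
\end{enumerate}

\section{The model $(\GSp_6\times\GSp_4,(\GSp_4\times\GSp_2)^0)$ and triality}\label{sec:model}

\subsection{The theta correspondence}
Fix $V_5\subset V_8$, and let $D$ be the quaternion algebra in the class of the even Clifford algebra of $V_5$. Each factor of the even Clifford algebra of $V_8$ is $M_4(D)$ with a hyperbolic orthogonal involution. Triality \cite[\S42]{KMRT} identifies $\PGSO(V_8)$ with the connected projective similitude group $G^*$ of the hyperbolic skew-Hermitian space of rank $4$ over $D$.

Under this identification $U(\ell,V_5)$ becomes the unipotent radical of a Siegel parabolic subgroup. The character $\psi_\sff$ becomes the character attached to a Hermitian space $W_2$ of rank $2$, and its stabilizer $\SO(V_5)$ becomes $\PGU(W_2)$. Up to scaling, every pair $(D,W_2)$ arises in this way.

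We orient $V_8$ so that the standard representation of the dual group of $G^*$ has weights $\pm u_i$, where
\begin{equation}\label{weights}
\begin{split}
2u_1=s_1+s_2+s_3+s_4,\quad&2u_2=s_1+s_2-s_3-s_4,\\
2u_3=s_1-s_2+s_3-s_4,\quad&2u_4=s_1-s_2-s_3+s_4.
\end{split}
\end{equation}
The space $V^\circ$ is the case where $V_5$ is split, and we orient it in the same way. These orientations identify the dual groups in Theorem \ref{bessel}.

Let $W$ be a Hermitian space over $D$ of rank $r\in\{2,3\}$. For a cuspidal representation $\pi'$ of $\PGU(W)$, let $\theta(\pi')$ be the representation of $G^*(\BA)$ generated by its similitude theta lifts. These are defined first on the elements whose similitude factor comes from $\GU(W)(\BA)$, and then extended by left invariance under $G^*(k)$. We use the tower property of Rallis and the following facts.
\begin{itemize}
\item[(T1)] At almost all places, $\theta$ is given on Satake parameters by $\Spin_{2r+1}\times\Spin_{7-2r}\to\Spin_8$, with the parameter of the trivial representation on the second factor \cite{CG}.
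\item[(T2)] If the partial standard $L$-function of a cuspidal representation of $G^*$ has a pole at $s=1$, then its theta lift to some Hermitian space of rank $3$ is nonzero \cite[Sections 9--10]{Y}.
\item[(T3)] For $D$ split and $\pi$ as in (H1), $\theta(\pi)$ is cuspidal and globally generic. A cuspidal representation of $\PGSp_4$ with a generic theta lift to split $\GSO_6$ is globally generic \cite{GRS1}.
\end{itemize}

\begin{lem}\label{unfold}
Let $\sigma'$ be a cuspidal representation of $\PGU(W_2)$. Then $\CB$ is nonzero on $\theta(\pi')\otimes\sigma'$ if and only if $W\cong W_2\oplus W_1$ for some $W_1$ and $\CP$ is nonzero on $\pi'\otimes\sigma'$. For $r=2$ we take $W_1=0$, and $\CP$ is the bilinear Petersson pairing.
\end{lem}

\begin{proof}
Realize the Weil representation on Schwartz functions $\Phi$ on $\Hom_D(W_2,W)(\BA)$. The Fourier coefficient attached to $W_2$ selects the isometric embeddings. If there is one, say $x_0$, then by Witt's theorem they form a single orbit with stabilizer $\RU(W_1)$.

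The image of $H'(\BA)$ in $\GU(W_2)(\BA)$ meets every $\GU(W_2)(k)$-coset, by real approximation. Unfolding therefore shows that, up to a positive constant,
$$\CB(\theta_\Phi(\varphi),\varphi')=\int_{\RU(W_1)(\BA)\backslash\RU(W)(\BA)}\Phi(g^{-1}x_0)\,\CP(\pi'(g)\varphi,\varphi')\ud g.$$
The orbit of $x_0$ is closed, so this vanishes for all $\Phi$ only if $\CP(\varphi,\varphi')=0$.
\end{proof}

\subsection{The reduction to Theorem \ref{bessel}}\label{sec:reduction}
By (T3) we may choose a generic cuspidal summand $\Pi$ of $\theta(\pi)$, viewed on $\PGSO(V^\circ)$. By (T1), the transfer of its restriction to $\SO(V^\circ)$ is the Spin transfer $\Sigma$ of $\pi$. By (K1), $\Sigma$ is a sum of distinct self-dual cuspidal representations. If $\pi'$ is nearly equivalent to $\pi$, then $\theta(\pi')$ has the same Satake parameters as $\Pi$, so it is cuspidal by Lemma \ref{support}(1).

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{bessel}]
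Assume (2). By Lemma \ref{unfold}, $\CB$ is nonzero on a pair of cuspidal representations with generic parameters $\Sigma$ and $\tau$. By \cite[Theorem 5.7]{JZ}, this implies $L(\frac12,\Sigma\times\tau)\neq0$. By (K3), $\sigma'_v$ has label $\eta_{\Sigma_v}$, whose sign is $\epsilon(\frac12,\Sigma_v\times\tau_v)$. This gives the last assertion of the theorem.

Assume (1), and take $V_8$ and $\sigma'$ from Theorem \ref{bessel}. Let $\mathcal A$ be the sum of all the cuspidal representations of $G^*$ with the same Satake parameters as $\Pi$ almost everywhere. Then $\CB$ is nonzero on $\mathcal A\otimes\sigma'$. By Lemma \ref{unfold}, it suffices to show that $\mathcal A$ is generated by lifts $\theta(\pi')$ with $\pi'$ nearly equivalent to $\pi$. As $\mathcal A$ is semisimple, we only need to show that no irreducible $\Pi'\subset\mathcal A$ is orthogonal to all of them.

The standard $L$-function of $\Pi'$ on $G^*$ is $\zeta^S(s)L^S(s,\pi,\std)$. It has a pole at $s=1$, since the second factor does not vanish there by Jacquet--Shalika. By (T2), $\Pi'$ has a nonzero lift to some $\PGU(W_3)$. This lift is cuspidal. Otherwise $\Pi'$ would occur earlier in the tower, and its standard Satake parameters would contain $q_v$, contrary to the Jacquet--Shalika bound.

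Hence $\Pi'$ is not orthogonal to $\theta(\pi')$ for some cuspidal representation $\pi'$ of $\PGU(W_3)$. Semisimple classes of $\Spin_7(\BC)$ are determined by their images in $\Spin_8(\BC)$. So (T1) shows that $\pi'$ is nearly equivalent to $\pi$.
\end{proof}

\section{The residual representation}\label{sec:residual}

In this section $\sigma'$ is a cuspidal representation of $\SO(V_5)(\BA)$ with transfer $\tau$.

\subsection{The parameter $\tau\boxtimes S_2$}

\begin{prop}\label{E2}
There is an irreducible automorphic representation $\CE_2$ of $\PGSO(V_8)(\BA)$ with the following properties.
\begin{enumerate}
\item $\CB$ is nonzero on $\CE_2\otimes\sigma'$.
\item For almost all $v$, $\CE_{2,v}$ has exponent $(z_1+\frac12,z_1-\frac12,z_2+\frac12,z_2-\frac12)$.
\item Either $\CE_2$ is cuspidal, or $V_8$ is split and $\CE_2$ is the residue at $s=\frac12$ of the Siegel Eisenstein series attached to $\tau$ and to the orientation.
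\end{enumerate}
\end{prop}

\begin{proof}
The lift $\theta(\overline{\sigma'})$ satisfies (1) by Lemma \ref{unfold}. By (T1) it has $u=(z_1+z_2,z_1-z_2,1,0)$ in the coordinates \eqref{weights}, which is (2). If it is cuspidal, we take a suitable summand.

Suppose that it is not cuspidal. Then $V_8$ and $D$ are split by Lemma \ref{support}(2), and $\sigma'$ has a nonzero lift to $\PGSO_6=\mathrm{PGL}_4$ by the tower property. That lift is nearly equivalent to $\tau$, so it is cuspidal and generic. By (T3), $\sigma'$ is globally generic.

Now let $\CE_2$ be the residue in (3). It is irreducible, being a Langlands quotient at every place, and it satisfies (2). Property (1) holds because $\sigma'$ is generic and $L^S(s,\sigma'\times\tau)$ has a pole at $s=1$. This is the starting point of the descent method \cite[Chapter 3]{GRS2}.
\end{proof}

\subsection{The parameter $\tau\boxtimes S_8$}
We orient $\bV_{32}$ by the subspaces $(L\otimes A)\oplus L'$, with $L$ and $L'$ in the orientations of $V^\circ$ and $V_8$. Fix a rational subspace $E\subset V^\circ$ in the orientation, and put $Y=E\otimes A$. The stabilizer $P_Y$ of $Y$ has Levi subgroup $\GL_{12}\times\GSO(V_8)$.

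A \emph{segment} is a pair $\Delta=[x,y]$ of complex numbers with $a=y-x+1\in\BZ_{\geq0}$. It defines the character $\|\det\|^{(x+y)/2}$ of $\GL_a$. For a split oriented $p$-adic space of dimension $2(a_1+a_2)$, let $I(\Delta_1,\Delta_2)$ be the representation induced from these characters of $\GL_{a_1}\times\GL_{a_2}$.

Let $\Speh(\tau,3)$ be the residual representation of $\GL_{12}(\BA)$ attached to $\tau$ in \cite{MW1}. The next construction is standard for quasi-split isometry groups \cite{JLZ}.

\begin{prop}\label{E8}
There is an automorphic representation $\CE$ of $\PGSO(\bV_{32})(\BA)$ with the following properties.
\begin{enumerate}
\item For almost all $v$, $\CE$ is isotypic at $v$ for the unramified constituent $\CE_v$ of $I(\Delta_1,\Delta_2)$, where $\Delta_i=[z_i-\frac72,z_i+\frac72]$.
\item The constant terms of $\CE$ along $P_Y$, restricted to the Levi subgroup, form a dense subspace of
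$$\delta_{P_Y}^{1/2}\cdot\Speh(\tau,3)\|\det\|^{-5/2}\,\widehat\otimes\,\CE_2.$$
\end{enumerate}
\end{prop}

\begin{proof}
If $\CE_2$ is cuspidal, put $r=3$ and $\kappa=\tau^{\otimes3}\otimes\CE_2$. Otherwise put $r=4$ and $\kappa=\tau^{\otimes4}$. Then $\kappa$ is a cuspidal representation of the Levi subgroup of a parabolic subgroup $P\subset P_Y$. The relative Weyl group has type $B_r$ and fixes $\kappa$. Put
$$\lambda_0=(\tfrac72,\tfrac52,\dots,\tfrac92-r),\qquad p(\lambda)=(\lambda_r-\tfrac92+r)\prod_{i<r}(\lambda_i-\lambda_{i+1}-1).$$
The constant term of $\Eis(f,\lambda)$ along $P$ is $\sum_wM(w,\lambda)f$. Each $M(w,\lambda)$ is a product of rank one operators, one for each root inverted by $w$.

At positive real arguments, the poles of rank one operators are simple and produce residual representations \cite[IV.3.11]{MW2}. The operators with argument $\lambda_i\pm\lambda_j$ can have such a pole only at $1$, by \cite{MW1}. Those with argument $\lambda_i$ can have one only at $\frac92-r$, since no other value gives an elliptic Arthur parameter (K1). So only the simple roots contribute poles at $\lambda_0$.

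It follows that $p(\lambda)\Eis(f,\lambda)$ is holomorphic at $\lambda_0$. Let $\CE$ be the space of its values there. Only the longest element $w_0$ survives in the constant term, so $\CE$ is isomorphic to the image of $M^*=(p\,M(w_0,\cdot))(\lambda_0)$.

We check that $M^*\neq0$. The Gindikin--Karpelevich factor outside $S$ is the product of the quotients
$$\frac{L^S(\lambda_i\pm\lambda_j,\tau\times\tau)}{L^S(\lambda_i\pm\lambda_j+1,\tau\times\tau)},\qquad\frac{L^S(2\lambda_i,\tau,\wedge^2)}{L^S(2\lambda_i+1,\tau,\wedge^2)},\qquad\frac{L^S(\lambda_i-\frac12,\tau\times\tau)}{L^S(\lambda_i+\frac32,\tau\times\tau)},$$
where the last kind occurs only if $r=3$. Its product with $p$ is finite and nonzero at $\lambda_0$. At the places of $S$ we take sections supported on the open cell, so that the intertwining integrals at the identity are nonzero constants. Thus $M^*\ne0$.

For $v\notin S$, the real exponents of $\tau_v|\cdot|^j$ lie in $(j-\frac12,j+\frac12)$, and the Langlands exponents of $\CE_{2,v}$ lie in $(0,1)$. So the image of the local operator is the unramified Langlands quotient. Changing the signs of the six entries $-z_i+j$ with $j=\frac32,\frac52,\frac72$ turns its exponent into that of $I(\Delta_1,\Delta_2)$. This proves (1).

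For (2), write $w_0=w_Yw'$ with $w_Y$ the longest element for the Levi subgroup of $P_Y$. The first three entries of $w'\lambda_0$ are $(-\frac32,-\frac52,-\frac72)$. Comparing cuspidal constant terms shows that the constant term of $\CE$ along $P_Y$ consists of residues at $w'\lambda_0$ of Eisenstein series on that Levi subgroup. These lie in the irreducible representation displayed in (2). They form a nonzero invariant subspace, which is therefore dense.
\end{proof}

\subsection{A vanishing criterion}

\begin{defn}
A $p$-adic or automorphic representation is \emph{small} if the following holds. Whenever its twisted Jacquet module or Fourier coefficient for $(R,\psi_{x_0})$ is nonzero, the affine space $x_0+\Lie(R)^\perp$ contains an element $x$ with $x^4=0$, over some extension of the ground field.
\end{defn}

\begin{lem}\label{small}
Every $I(\Delta_1,\Delta_2)$ is small, and so is $\CE$.
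\end{lem}

\begin{proof}
The representation $I(\Delta_1,\Delta_2)$ is induced from a character of the stabilizer $Q$ of a flag $Y_1\subset Y_2=Y_2^\perp\subset Y_1^\perp$. If its twisted Jacquet module is nonzero, then $\psi_{x_0}$ is trivial on $R\cap gQg^{-1}$ for some $g$, by the Gelfand--Kazhdan principle \cite[Section 6]{BZ1}. Hence $x_0+\Lie(R)^\perp$ meets the nilradical of $\Lie(gQg^{-1})$, whose elements satisfy $x^4=0$. For $\CE$, apply this at one place.
\end{proof}

\section{The computation of the constant term}\label{sec:constant}

In this section $\bV=(V\otimes A)\oplus V'$, and we work with a small representation, either $p$-adic or automorphic. The word \emph{coefficient} means twisted Jacquet module or Fourier coefficient accordingly.

Write $V=E\oplus V_0\oplus E^*$ with $E,E^*$ isotropic of dimension $j$. Let $P_E$ be the stabilizer of $E$, with unipotent radical $N_E$. Put $Y=E\otimes A$ and $\bV_0=(V_0\otimes A)\oplus V'$, and let $P_Y=M_YN_Y$ be the stabilizer of $Y$. Put $U_M=U\cap M_Y$. We will compare the coefficients for $UN_E$ and $U_MN_Y$.

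\subsection{The deformation}
Give $Y$, $\bV_0$ and $E^*\otimes A$ the weights $1$, $0$ and $-1$. Let $\Fg^z_d$ be the part of $\Fg$ of weight $z$ and degree $d$. For $t>0$ call $d+tz$ its $t$-degree, and put
$$R_t=\exp\bigoplus_{d+tz>1/2}\Fg^z_d.$$
Then $R_t=U$ for small $t$, and $R_t=U_MN_Y$ for large $t$. The group changes at six values of $t$. Writing $R_t^\pm=R_{t\pm\varepsilon}$, we have $R_t^+/R_t=\Fg^z_d$ and $R_t^-/R_t=\Fg^{-z}_{1-d}$, with $(z,d)$ given by the following table.
$$\begin{array}{|c|c|c|c|c|c|c|}\hline
t&1/4&1/2&3/4&5/4&3/2&5/2\\\hline
(z,d)&(2,0)&(1,0)&(2,-1)&(2,-2)&(1,-1)&(1,-2)\\\hline
\end{array}$$

For each such $t$, let $\Fk_t$ be the kernel of $\ad\,\sff$ on $\Fg^z_d$, and put $C_t=R_t^-\exp\Fk_t$. The characters of $C_t$ that extend $\psi_\sff|_{R_t^-}$ are the $\psi_{\sff+y}$ with $y\in\Fg^{-z}_{-d}\cap\ker(\ad\,\se)$. Since $\ad\,\sff$ is injective in positive degrees, Lemma \ref{exchange} applies with
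\begin{equation}\label{step}
C_-=C_t,\qquad C_+=R_t^+,\qquad x=\sff+y.
\end{equation}
For $y=0$ we may take $J=P_E\times\SO(V')$ or its similitude version. In general we take the stabilizer of the character in this group.

We have $\Lie(N_E)=\Fk_{1/4}\oplus\Fk_{1/2}$. So the first two exchanges turn the coefficient for $(UN_E,\psi_\sff)$ into the coefficient for $(R^-_{3/4},\psi_\sff)$. At the remaining four values of $t$ we have to expand along $\Fk_t$.

For $\lambda\in\Hom(E,V')$, let $y_\lambda\in E^*a_1\wedge V'$ be the element that maps $ua_{-1}$ to $\lambda(u)$ for all $u\in E$.

\begin{lem}\label{vanish}
Let $t\geq\frac34$. The coefficient for $(C_t,\psi_{\sff+y})$ vanishes unless $y=0$, or $t=\frac32$ and $y=y_\lambda$ for some $\lambda$.
\end{lem}

\begin{proof}
An element of $\sff+y+\Lie(C_t)^\perp$ has the form
$$x=\sff+(y+[\sff,w])+(\text{terms of $t$-degree}>-\tfrac12),$$
where the middle term has $t$-degree $-\frac12$. Since $\sff^3=0$, the part of $x^4$ of $t$-degree $-\frac72$ is
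$$\Lambda(y)=\sff y\sff^2+\sff^2y\sff.$$
Indeed, the contribution of $[\sff,w]$ is $[\sff^4,w]=0$. So a nonzero coefficient forces $\Lambda(y)=0$.

Now $y$ commutes with $\se$ and has degree $i\in\{1,2\}$. Hence its block on $V\otimes A$ is $b\otimes\se^i$ with $b\in\mathrm{End}(V)$. We have $\Lambda(\se)a_1=2a_{-1}$ and $\Lambda(\se^2)a_1=a_0$, so $b=0$. The blocks between $V\otimes A$ and $V'$ can be nonzero only if $(z,d)=(1,-1)$, and they give the elements $y_\lambda$.
\end{proof}

\begin{lem}\label{lambda}
Let $\lambda\ne0$. The coefficient for $(C_{3/2},\psi_{\sff+y_\lambda})$ vanishes unless $\lambda(E)$ is isotropic. In that case it is invariant under the unipotent radical $N'$ of the stabilizer of $\lambda(E)$ in $\SO(V')$.
\end{lem}

\begin{proof}
By \eqref{step} we may replace $C_{3/2}$ by $R=R^+_{3/2}$. We have
$$\Lie(R)^\perp=\Fg^{-1}_2\oplus\Fg^0_{\geq0}\oplus\Lie(N_Y).$$
Let $x\in\sff+y_\lambda+\Lie(R)^\perp$ satisfy $x^4=0$. Then $Y=\sum_{i\leq2}x^iEa_1$, and $x(ua_{-1})\equiv\mu(u)$ modulo $Y$ with $\mu(u)\in\lambda(u)+V_0a_1$. Therefore
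$$Y\oplus\mu(E)=\sum_{i\leq3}x^iEa_1$$
is stable under $x$. This space is contained in $Y^\perp$, so
$$(\lambda u,\lambda u')=(\mu u,\mu u')=-(x\mu u,u'a_{-1})=0.$$
This proves the first assertion.

Let $x'$ be the component of $x$ in $\mathfrak{so}(V')$. The $V'$-component of $x\mu(u)$ is $x'\lambda(u)$, so $x'$ preserves $\lambda(E)$. Hence $x$ is orthogonal to $\Lie(N')$. By smallness, no nontrivial character of a subgroup of $N'$ occurs in the coefficient. Applying this to the center of $N'$ and then to $N'$ gives the second assertion.
\end{proof}

For $\lambda=0$ we continue to $t>\frac52$ and reach the coefficient for $(U_MN_Y,\psi_\sff)$. Let $\delta_0$ be the product of the characters $\delta$ from the six exchanges. It is the modulus character of the negative weight part of $\Lie(U)$. On $g\in\GL(E)$ we have
\begin{equation}\label{moduli}
\delta_0=|\det g|^{-(n-3j-1)},\quad\delta_{P_Y}=|\det g|^{3(n-3j-1)},\quad\delta_{P_E}=|\det g|^{c-j-1},
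\end{equation}
and hence
\begin{equation}\label{shift}
\delta_0\,\delta_{P_Y}^{1/2}\,\delta_{P_E}^{-1/2}=|\det g|^{(n-c)/2-j}.
\end{equation}
For similitudes the same formulas hold with $\|\det g\|$, since these characters are trivial on scalars.

\subsection{The lift to $\SO_9$}
We return to \eqref{twoways}, with $\CE$ attached to $\sigma'$. For $\phi\in\CE$ and $\varphi'\in\sigma'$ put
$$\Psi_{\phi,\varphi'}(g)=\int_{[\SO(V_5)]}\CK_{V_9,V_5}(\phi)(g,h)\varphi'(h)\ud h,\qquad g\in\SO(V_9)(\BA).$$
These functions have uniform moderate growth. Let $\CF$ be their span. We take $E\subset V^\circ\subset V_9$ as in Section \ref{sec:residual}, so $P_E$ is the Siegel parabolic subgroup of $\SO(V_9)$.

\begin{prop}\label{constant}
The constant term along $P_E$ is not identically zero on $\CF$. It transforms by $\delta_{P_E}^{1/2}$ under the center of $\GL(E)(\BA)$.
\end{prop}

\begin{proof}
By the exchanges up to $t=\frac54$ and Lemma \ref{vanish}, the constant term of $\CK_{V_9,V_5}(\phi)$ on $\GL(E)\times\SO(V_5)$ is a modulus character times
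$$\sum_{\lambda\in\Hom(E,V_5)}\phi'_{C_{3/2},\,\sff+y_\lambda}.$$
Here $\phi'\in\CE$, and every $\phi'$ occurs. The sum of the absolute values has moderate growth, so we may integrate against $\varphi'$ one $\SO(V_5)(k)$-orbit at a time. If $\lambda\ne0$, the group $N'$ is normal in the stabilizer of $\lambda$. By Lemma \ref{lambda} and the cuspidality of $\varphi'$, such an orbit contributes $0$.

So the constant terms of the $\Psi_{\phi,\varphi'}$, restricted to $\GL(E)$, are exactly the functions
\begin{equation}\label{ct}
g\mapsto\delta_0(g)\int_{[\SO(V_5)]}\phi_{U_MN_Y,\sff}(g,h)\varphi'(h)\ud h,\qquad\phi\in\CE,\ \varphi'\in\sigma'.
\end{equation}
The exponent in \eqref{shift} is $\frac{15}2$. The character $\|\det\|^{-5/2}$ of Proposition \ref{E8}(2) restricts to $|\det g|^{-15/2}$. This gives the transformation law.

Finally, $U_M=(U\cap\GL(Y))\times U(\ell,V_5)$. So \eqref{ct} at $g=1$ is the tensor product of two continuous functionals. One is $\CB(\cdot,\varphi')$ on $\CE_2$, which is nonzero for some $\varphi'$ by Proposition \ref{E2}. The other is the Fourier coefficient of $\Speh(\tau,3)$ for the partition $[3^4]$. This representation has a nonzero coefficient for the rectangular partition $[4^3]$ by \cite{JL}, and hence for every smaller partition by \cite[Corollary G]{GGS}. As $[3^4]<[4^3]$, the proposition follows.
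\end{proof}

\section{The unramified computation}\label{sec:unramified}

Here $F=k_v$ is a $p$-adic field at which all the data are unramified and all the spaces are split. If $c$ and $c'$ are even, we assume $c\leq c'$, use similitude groups, and orient $\bV$ from $V$ and $V'$ as in Section \ref{sec:residual}. If $c$ and $c'$ are odd, we use isometry groups and ignore orientations.

\subsection{The filtration}
Let $\rho=I(\Delta_1,\Delta_2)$ with $\Delta_i=[x_i,y_i]$. We call $x_1,x_2$ its \emph{left ends} and $-y_1,-y_2$ its \emph{right ends}. The four ends have sum $2-n/2$. To \emph{remove} an end is to increase it by $1$.

\begin{lem}\label{filtration}
Suppose that $\dim E=1$ and that both segments have length at least $2$. If $c=2$, take $E$ in the orientation. The normalized Jacquet module of $\CK_{V,V'}(\rho)$ along $P_E$ has a filtration with the following graded pieces, where $t$ denotes the coordinate on $\GL(E)$.
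\begin{itemize}
\item[(I)] If $c'\geq2$, the piece
$$\Ind_{P'}\big(C_c^\infty(F^\times)\otimes\CK_{V_0,V_0'}(\rho')\big).$$
Here $P'$ is the stabilizer of an isotropic line $Fe'\subset V'$, taken in the orientation if $c'=2$, and $V_0'=e'^\perp/Fe'$. The element $(t,t')\in\GL(E)\times\GL(Fe')$ acts by translation by $t/t'$. The representation $\rho'$ is obtained by removing all four ends.
\item[(II)] For each end $\beta$, the piece
$$\|t\|^{1-\beta-c/2}\otimes\CK_{V_0,V'}(\rho_\beta).$$
Here $\rho_\beta$ is obtained by removing the other three ends, and the orientation of $V'$ is reversed if $\beta$ is a right end.
\end{itemize}
\end{lem}

\begin{proof}
By the geometric lemma \cite{BZ2}, the graded pieces of the Jacquet module of $\rho$ along an isotropic $r$-space are obtained by removing $r$ ends in all, with repetitions allowed. The orientation is reversed once for each right end removed. The $\GL_r$-part is generic only if no end is removed twice. In that case its Whittaker module is a line, on which a scalar $t$ acts by $\|t\|$ raised to the sum of the removed ends.

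By Section \ref{sec:constant}, $\CK_{V,V'}(\rho)_{N_E}$ is a twist of $\rho_{R^-_{3/2},\sff}$. This is the space of compactly supported sections of an equivariant sheaf on the isotropic cone in $\Hom(E,V')$. The stalk at $\lambda=0$ gives the quotient $\rho_{U_MN_Y,\sff}\otimes\delta_0$. Taking $r=3$ and using \eqref{shift}, we get the pieces (II), since
$$(2-\tfrac n2-\beta)+(\tfrac{n-c}2-1)=1-\beta-\tfrac c2.$$

Now let $\lambda(E)=Fe'\neq0$. Put $Y'=Y\oplus Fe'$ and $\bV_{00}=(V_0\otimes A)\oplus V_0'$, and let $U_M'$ be the stabilizer of $e'$ in $U_M$. After \eqref{step}, we apply Lemma \ref{exchange} with $C_-=R^+_{3/2}$ and $C_+=U_M'N_Y$. This exchanges $V_0a_1\wedge(V'/e'^\perp)$ for $Ea_{-1}\wedge V_0a_{-1}$.

Consider the pair $((U\cap\GL(Y))N_Y,\psi_{\sff+y_\lambda})$. As in the proof of Lemma \ref{lambda}, every $x$ with $x^4=0$ in the associated affine space preserves $Y'$. So $\exp(e'\wedge\bV_{00})$ acts trivially on the coefficient. The stalk at $\lambda$ is therefore obtained from the Jacquet module along $Y'$ by taking the Whittaker module on $\GL_4$ and applying $\CK_{V_0,V_0'}$. If $c'=2$, then $Y'$ is maximal isotropic and two right ends are removed, so $Fe'$ must lie in the orientation.

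The stabilizer of $\lambda$ is given by $t=t'$. We list the contributions to the power of $\|t\|$ by which it acts.
\begin{itemize}
\item The four ends give $2-\frac n2$, and $\delta_{P_{Y'}}^{1/2}$ gives $2(n-5)$.
\item The character $\delta_0$ gives $-(n-4)$, and the last exchange gives $-(c-2)$.
\item The normalizations $\delta_{P_E}^{-1/2}$ and $\delta_{P'}^{-1/2}$ give $-\frac{c-2}2-\frac{c'-2}2$.
\end{itemize}
Since $n=3c+c'$, the total is $0$. So the sections supported on $\lambda\ne0$ form the piece (I).
\end{proof}

For a segment $\Delta=[x,y]$ put $\Delta^\flat=[x+\frac c2,y-\frac c2]$.

\begin{lem}\label{last}
If $c\leq1$, then $\CK_{V,V'}(\rho)$ is the representation $I(\Delta_1^\flat,\Delta_2^\flat)$ attached to $V'$, induced from the Siegel parabolic subgroup. It is zero if some $\Delta_i^\flat$ has negative length.
\end{lem}

\begin{proof}
For $c=0$ there is nothing to prove. For $c=1$ this is a case of \cite[Chapter 5]{GRS2}, and we recall the argument. Put $a=n/2$. Then $\rho$ is induced from the representation $\Delta_1\times\Delta_2$ of $\GL_a$.

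The maximal isotropic subspaces that contain $Va_1$ do not contribute, because $Va_0$ is anisotropic. The others form one orbit under $\SO(V')U$. Since $\Delta_1\times\Delta_2$ has no derivative of order greater than $2$, this orbit gives the representation induced from the second derivative $[x_1,y_1-1]\times[x_2,y_2-1]$.

It remains to find the twist by a power of $|\det|$. The modulus character of $\GL_a$ contributes $\frac{a-1}2$, the normalization of the derivative $1$, the integration over $U$ contributes $-1$, and the modulus character in $\SO(V')$ contributes $-\frac{a-2}2$. The total is $\frac12$, as required.
\end{proof}

\subsection{The Satake parameters}

\begin{prop}\label{satake}
\begin{enumerate}
\item For $s\in\BC^4$, the $\PGSO(V_8)$-module
$$\big(\CK_{V^\circ,V_8}(\CE_v)\otimes I(s)\big)_{\SO(V^\circ)}$$
has finite length, and all its constituents have exponent $s$.
\item The spherical vectors of the $\SO(V_9)$-module $\big(\CK_{V_9,V_5}(\CE_v)\otimes\sigma'_v\big)_{\SO(V_5)}$ are generalized Hecke eigenvectors with parameter $\tau_v\oplus\tau_v$.
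\end{enumerate}
\end{prop}

\begin{proof}
Let $T$ be the maximal torus of $\SO(V)$, and let $\CR$ be the coordinate ring of its variety of unramified characters. We apply Lemma \ref{filtration} four times and then Lemma \ref{last}. By exactness, the Borel Jacquet module $r_B\CK_{V,V'}(\CE_v)$ has a finite filtration by subquotients of modules $\CM$, one for each sequence of four steps.

The $T$-unramified part of each $\CM$ is an admissible family of induced representations over a quotient of $\CR$. The Bernstein center of the group of $V'$ acts on it through $\CR$. Both properties pass to subquotients, so it suffices to compute the fibers of $\CM$.

Let $T$ act on a fiber with exponents $(r_1,\dots,r_4)$. We follow the segments $\Delta_1^\flat,\Delta_2^\flat$ through the four steps, noting that each step lowers $c$ by $2$.
\begin{itemize}
\item If step $i$ is of type (I), it contributes the exponent $-r_i$ on $V'$, and the $\Delta^\flat$ are unchanged.
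\item If it is of type (II) with $\beta$ a left end, one $\Delta^\flat$ gains the element $-r_i$ on the left.
\item If it is of type (II) with $\beta$ a right end, one $\Delta^\flat$ gains the element $r_i$ on the right, and the orientation of $V'$ is reversed.
\end{itemize}

(1) Here both $\Delta^\flat$ are empty at the start. Changing the sign of one exponent undoes one reversal. So the fiber has exponent $-r$ for the original orientation of $V_8$.

The module in (1) is $(r_B\CK_{V^\circ,V_8}(\CE_v)\otimes\chi_s)_T$. It therefore involves only the fibers for which $\chi_{r+s}$ is trivial on $T$. Then $\chi_{r+s}$ is a quadratic character of $\nu$, and it twists the fiber. So the resulting exponent is $-r+(r+s)=s$.

(2) Here the segments start as $\Delta_i^\flat=[z_i+1,z_i-1]$, of length $-1$. If $\CM\ne0$, the elements gained by the $i$-th one are those of the final segment together with one extra copy of $z_i$. So on every fiber the parameter on $\SO(V_9)$ is the sum of $\tau_v$ and the parameter on $\SO(V_5)$.

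Express this as an equality of characteristic polynomials. The differences of corresponding coefficients act nilpotently on the unramified part of $r_B\CK_{V_9,V_5}(\CE_v)$. Hence they act nilpotently on the $\SO(V_9)$-spherical vectors, which embed in it. The Hecke algebra of $\SO(V_9)$ is generated by the coefficients of the characteristic polynomial, and $\sigma_v'$ has parameter $\tau_v$. This proves (2).
\end{proof}

\section{The proof of Theorem \ref{bessel}}\label{sec:proof}

We view $\Pi$ as a representation of $\PGSO(V^\circ)$. Since $L(\frac12,\Sigma\times\tau)\neq0$, the global root number is $1$. The sign of the label $\eta_{\Sigma_v}$ is $\epsilon(\frac12,\tau_v\otimes\Sigma_v)$, because a summand $M'\oplus M'^\vee$ of $\tau_v$ contributes $\det(M'\otimes\Sigma_v)(-1)=1$.

By (K2) there is a cuspidal representation $\sigma'$ of some $\SO(V_5)(\BA)$ with transfer $\tau$ and labels $\eta_{\Sigma_v}$. Let $\CE$ and $\CF$ be attached to $\sigma'$ as above.

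\subsection{The see-saw}
For $\phi\in\CE$ and a cusp form $\varphi$ on $\PGSO(V^\circ)$, define
$$\Theta_\phi(\varphi)(g')=\int_{[\SO(V^\circ)]}\CK_{V^\circ,V_8}(\phi)(hg,g')\varphi(hg)\ud h,$$
where $g\in\GSO(V^\circ)(\BA)$ is any element with $\nu(g)=\nu(g')$. This is a function on $[\PGSO(V_8)]$. With $g=1$, the same formula lifts cusp forms from $\SO(V^\circ)$ to $\SO(V_8)$.

\begin{lem}\label{seesaw}
Let $\Pi_1$ be a cuspidal representation of $\SO(V^\circ)$ (resp.\ $\PGSO(V^\circ)$) with generic Arthur parameter. Suppose that
$$\int_{[\SO(V^\circ)]}\Psi(h)\varphi(h)\ud h\ne0$$
for some $\Psi\in\CF$ and $\varphi\in\Pi_1$. Then there is a cuspidal representation $\Pi_1'$ of $\SO(V_8)$ (resp.\ $\PGSO(V_8)$), with the same Satake parameters almost everywhere, such that $\CB$ is nonzero on $\Pi_1'\otimes\sigma'$.
\end{lem}

\begin{proof}
Let $\sff$ act on $\bV_{32}$ through $V_9\otimes A$, and put
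$$C_-=U(V^\circ,V_8)\,U(\ell,V_5),\qquad C_+=U(V_9,V_5).$$
Then $C_-/C=V^\circ a_1\wedge\ell a_{-1}$ and $C_+/C=\ell a_1\wedge V^\circ a_0$. The commutator pairing is a nonzero multiple of the form on $V^\circ$. So Lemma \ref{exchange} applies with $J=\SO(V^\circ)\times\SO(V_5)$ and $\delta=1$. Integrating against $\varphi\otimes\varphi'$, we find that for every $\phi\in\CE$ there is $\phi'\in\CE$ with
$$\int_{[\SO(V^\circ)]}\Psi_{\phi,\varphi'}(h)\varphi(h)\ud h=\CB(\Theta_{\phi'}(\varphi),\varphi').$$

By Proposition \ref{satake}(1), $\Theta_{\phi'}(\varphi)$ is a generalized Hecke eigenfunction with the parameters of $\Pi_1$ at almost all places. By Lemma \ref{support}(1) it is cuspidal. Its spectral expansion converges uniformly, so one of its irreducible components is the required $\Pi_1'$.
\end{proof}

\subsection{The space $\CF$}
By Proposition \ref{satake}(2), the elements of $\CF$ are of type $\tau\boxplus\tau$. By Lemma \ref{support}(3) and Proposition \ref{constant}, $\CF$ is nonzero and the Siegel constant term embeds it in $I(\tau)$. From now on we pass to $K$-finite vectors. By (K4), $\CF$ contains an irreducible subrepresentation $\CC=\otimes_v\CC_v$.

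\begin{lem}\label{labels}
For every $v$, the representations $\CC_v$ and $\sigma_v'$ have the same label.
\end{lem}

\begin{proof}
Fix a finite place $w$ at which $\tau$ is unramified. The Vogan packet of $\CC_w$ is a singleton. Let $N$ be a sum of four distinct irreducible two-dimensional orthogonal representations of the Weil group of $k_w$, all induced from the unramified quadratic extension. Then $N$ is discrete and $\det N=1$. By (K1) and (K3), some supercuspidal member of its packet on $\SO(V^\circ)(k_w)$ pairs nontrivially with $\CC_w$. Its contragredient is a direct summand of the restriction of $\CC_w$.

Choose a nonzero $\Psi\in\CC$ in this summand. By weak approximation, some translate of $\Psi$ at the finite places other than $w$ is nonzero at the identity. Its restriction to $\SO(V^\circ)(\BA)$ is nonzero and cuspidal, hence rapidly decreasing. So it pairs nontrivially with a cuspidal representation $\Pi_1$ whose component at $w$ has parameter $N$. By (K1), the Arthur parameter $\Sigma_1$ of $\Pi_1$ is generic.

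Applying (K3) to $\CC\otimes\Pi_1$ shows that $\CC_v$ has label $\eta_{\Sigma_{1,v}}$ for every $v$. On the other hand, Lemma \ref{seesaw} gives a cuspidal representation $\Pi_1'$ of $\SO(V_8)$ with parameter $\Sigma_1$ such that $\CB$ is nonzero on $\Pi_1'\otimes\sigma'$. By (K1) and (K3), $\sigma_v'$ also has label $\eta_{\Sigma_{1,v}}$.
\end{proof}

\subsection{The end of the proof}
By (H3) we have $L^S(\frac12,\Sigma\times\tau)\ne0$ for every finite set $S$. As $\PGSO(V^\circ)$ is adjoint, $\Pi$ is generic for every generic character. So its restriction to $\SO(V^\circ)$ has a summand $\Pi_0$ to which (K5) applies. Hence there exist an irreducible summand $\CC_0\subset I(\tau)$, a vector $f\in\CC_0$ and a form $\varphi\in\Pi$, restricting into $\Pi_0$, with
\begin{equation}\label{rs}
\int_{[\SO(V^\circ)]}\Eis(f,0)(h)\varphi(h)\ud h\neq0.
\end{equation}

By (K3), $\CC_{0,v}$ has label $\eta_{\Sigma_v}$, which is the label of $\sigma_v'$. Lemma \ref{labels} gives $\CC_0\cong\CC$. Since $I(\tau)$ is multiplicity free, the constant term maps $\CC$ onto $\CC_0$. For the same reason, the constant term $f+M(0)f$ of $\Eis(f,0)$ lies in $\CC_0$.

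So some $\Psi\in\CC$ has the same constant term as $\Eis(f,0)$. By Lemma \ref{support}(3), $\Eis(f,0)=\Psi\in\CF$. Now \eqref{rs} and the similitude case of Lemma \ref{seesaw}, applied to $\Pi$, give the representation $\Pi'$. This proves Theorem \ref{bessel}, and with it Theorem \ref{main}.\qed

\end{document}
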